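\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\bL}{\mathbf L}

\title{Tracy--Widom law for the largest eigenvalues of a\\ high-dimensional distance covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

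\begin{quotation}
\noindent{\it Abstract:}\quad
The limiting spectral distribution of the distance covariance matrix of two independent high-dimensional samples is known, but the convergence of its largest eigenvalue was left open. We give a necessary and sufficient condition on the population covariance matrices for this eigenvalue to converge to the edge of the limiting spectrum. At a regular edge, we prove that the top eigenvalues have joint Tracy--Widom fluctuations if and only if the underlying variables satisfy $s^4\PP(|w|>s)\to0$. The covariance matrices may be singular and non-diagonal, and the variables may be skewed. The centering and the scale are explicit and can be estimated from the data. Under finite-rank dependence of non-critical strength, the eigenvalues that follow the outliers obey the same law. These limits do not distinguish the dependent pair from an independent pair with the same marginals.
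\end{quotation}

\section{Introduction}

The distance covariance of Sz\'ekely, Rizzo and Bakirov (2007) is a measure of dependence between $\bx\in\mathbb R^p$ and $\by\in\mathbb R^q$ that vanishes exactly under independence. In high dimension, its sample version reduces at leading order to a sum of squared cross-covariances (Zhu et al., 2020). To extract finer information from the data $X=(\bx_1,\dots,\bx_n)$ and $Y=(\by_1,\dots,\by_n)$, Li, Wang and Yao (2023), henceforth LWY, introduced the {\em distance covariance matrix} (DCM)
\begin{equation}\label{dcm}
S_{xy}=PD_xPD_yP,\qquad D_x=\frac1pX'X+\kappa_xI,\qquad D_y=\frac1qY'Y+\kappa_yI .
\end{equation}
Here $P=I-n^{-1}\mathbf 1\mathbf 1'$, $\kappa_x=(pn)^{-1}\tr X'X$ and $\kappa_y=(qn)^{-1}\tr Y'Y$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are real and nonnegative.

For $p$, $q$ and $n$ of the same order, LWY found the limiting spectral distribution (LSD) $F$ of $S_{xy}$. They also located the outliers created by a finite-rank dependence. Their exact phase transition, in the spirit of Baik, Ben Arous and P\'ech\'e (2005), is conditional: it assumes that $\lambda_1$ converges to the right edge $\lambda_+$ of $F$, which they left as an open problem. They obtained no result on fluctuations.

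This paper has three main results. First, under the assumptions of LWY, we show that $\lambda_1\to\lambda_+$ almost surely if and only if $\|\Sigma_x\|$ and $\|\Sigma_y\|$, the norms of the population covariance matrices, asymptotically do not exceed two explicit thresholds (Theorem~\ref{th:as}).

Second, when the norms stay strictly below these thresholds, we prove that the top eigenvalues have joint Tracy--Widom fluctuations on the scale $n^{-2/3}$ (Theorem~\ref{th:tw}). The moment condition is necessary and sufficient, and it is weaker than a finite fourth moment. A data-driven version gives an asymptotically pivotal statistic.

Third, under finite-rank dependence of non-critical strength, the eigenvalues that follow the outliers stay within $o_p(n^{-2/3})$ of those of the null matrix (Theorem~\ref{th:spike}). This determines the limiting success probability of the rank estimator of LWY. The proof also shows that the outliers reflect a marginal covariance structure rather than the dependence itself.

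For sample covariance matrices, the Tracy--Widom law is due to Johnstone (2001), El Karoui (2007), Lee and Schnelli (2016) and Knowles and Yin (2017), among others. The sharp tail condition comes from Lee and Yin (2014) and Ding and Yang (2018). The work closest to ours concerns {\em separable} covariance matrices. Yang (2019) proved their local law and edge universality, assuming a vanishing third moment in the non-diagonal case, and Wang and Qin (2026) removed that restriction. Ding and Yang (2022) identified the Tracy--Widom limit under a lower bound on the variances and a continuity condition on the variance profile. Our assumptions imply neither of these two conditions. For products of unitarily invariant matrices, first-order results on extreme eigenvalues are in Collins and Male (2014) and Belinschi et al.\ (2017), and Theorem~\ref{th:as} is of that type. We know of no earlier fluctuation result for the edge of the DCM.

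Technically, we condition on $X$ and rewrite the eigenvalue equation as one for a separable matrix that depends on the eigenvalue. Han, Pan and Zhang (2016) used a similar conditioning for F matrices. A convexity argument then recovers the joint law. For the Gaussian separable matrix, we show that the edge statistics depend on each population spectrum through only three moments, so that both spectra can be replaced by two-point spectra. Deformations of the population spectrum appear earlier in Lee and Schnelli (2016) and Fan and Johnstone (2022). The passage to non-Gaussian entries is not new in substance, in view of Yang (2019) and Wang and Qin (2026). We give a short direct proof, which also yields a resolvent estimate that we need. It uses ideas from Tao and Vu (2011), Lee and Yin (2014) and Knowles and Yin (2017).

Section~\ref{sec:model} states the assumptions and a formula for $\lambda_+$. Section~\ref{sec:null} treats independent vectors, and Section~\ref{sec:spike} treats finite-rank dependence. All proofs are in the supplementary material. Results of LWY are numbered as in arXiv:2105.07641.

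\section{Distance covariance matrix and the edge of its spectrum}\label{sec:model}

\begin{description}
\item[Assumption (a)] As $n\to\infty$ through the integers, $c_{n1}=p/n\to c_1$ and $c_{n2}=q/n\to c_2$, where $c_1,c_2\in(0,\infty)$.
\item[Assumption (b)] $X=\Sigma_x^{1/2}W_1$ and $Y=\Sigma_y^{1/2}W_2$. The matrices $W_1$ and $W_2$ are corners of two independent infinite arrays, each consisting of i.i.d.\ real variables with mean $0$ and variance $1$.
\item[Assumption (c)] The norms $\|\Sigma_x\|$ and $\|\Sigma_y\|$ are bounded. The spectral distributions $H_{xp}$ and $H_{yq}$ of $\Sigma_x$ and $\Sigma_y$ converge weakly to $H_x\ne\delta_0$ and $H_y\neq\delta_0$.
\end{description}
The two arrays may have different laws, and moment conditions will be stated separately. We write $\gamma_x=p^{-1}\tr\Sigma_x$ and $\bar\gamma_x=\int t\,dH_x(t)$, and likewise for $\by$. Put
\[
R_x(u)=\int\Big(t+\frac{t}{1-tu/c_1}\Big)dH_x(t),\qquad R_y(v)=\int\Big(t+\frac{t}{1-tv/c_2}\Big)dH_y(t).
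\]
Under finite fourth moments, Theorem 3.1 of LWY states that the spectral distribution of $S_{xy}$ converges almost surely to a law $F$. Its Stieltjes transform $s=s(z)$ and two auxiliary functions $w(z)$, $m(z)$ satisfy
\begin{equation}\label{lsd}
zs=wm-1,\qquad w=sR_x(-sm),\qquad m=R_y(-w).
\end{equation}

Let $h_x$ and $h_y$ be the right end points of the supports of $H_x$ and $H_y$. The functions $C_x(u)=uR_x(u)$ and $C_y(v)=vR_y(v)$ increase on $[0,c_1/h_x]$ and $[0,c_2/h_y]$, and may be infinite at the right end points. Denote their inverses by $u(\psi)$ and $v(\psi)$. For those finite $\psi>0$ at which both are defined, set
\begin{equation}\label{Lambda}
\Lambda(\psi)=\frac{\psi(1+\psi)}{u(\psi)\,v(\psi)} .
\end{equation}
Since $C_x$ and $C_y$ are power series with nonnegative coefficients, $\log u$ and $\log v$ are concave in $\log\psi$. Hence $\log\Lambda$ is strictly convex in $\log\psi$. Moreover $\Lambda$ diverges as $\psi\to0$, and as $\psi\to\infty$ if its domain is unbounded. So $\Lambda$ has a unique minimizer $\psi_*$.

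\begin{theorem}\label{th:edge}
The right edge of the support of $F$ is $\lambda_+=\Lambda(\psi_*)$.
\end{theorem}

The two thresholds mentioned in the introduction are
\[
\ell_x=c_1/u_*,\qquad \ell_y=c_2/v_*,\qquad\text{where } u_*=u(\psi_*),\quad v_*=v(\psi_*).
\]
A subscript $n$, as in $R_{xn}$, $u_n(\psi)$ and $\Lambda_n$, means that $(c_1,c_2,H_x,H_y)$ is replaced by $(c_{n1},c_{n2},H_{xp},H_{yq})$. We write $\lambda_{+,n}=\min\Lambda_n=\Lambda_n(\psi_n)$.

\section{Largest eigenvalues of $S_{xy}$ when $\bx$ and $\by$ are independent}\label{sec:null}

We begin with the question left open by LWY.

\begin{theorem}\label{th:as}
Suppose that Assumptions (a)--(c) hold and that both arrays have finite fourth moments. Then $\lambda_1\to\lambda_+$ almost surely if and only if
\begin{equation}\label{weak}
\limsup\|\Sigma_x\|\le\ell_x\quad\text{and}\quad\limsup\|\Sigma_y\|\le\ell_y .
\end{equation}
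More generally, if $\|\Sigma_x\|\to b_x$ and $\|\Sigma_y\|\to b_y$, then $\lambda_1\to\Lambda(\psi_\dagger)$ almost surely, where
\[
\psi_\dagger=\min\{\psi_*,\,C_x(c_1/b_x),\,C_y(c_2/b_y)\}.
\]
\end{theorem}

Thus the extra hypothesis in Corollary 4.1 of LWY is equivalent to \eqref{weak}. It always holds when $\|\Sigma_x\|\to h_x$ and $\|\Sigma_y\|\to h_y$, that is, when the populations have no spikes.

For the fluctuations we exclude the boundary case of \eqref{weak}.
\begin{description}
\item[Assumption (d)] $\limsup\|\Sigma_x\|<\ell_x$ and $\limsup\|\Sigma_y\|<\ell_y$.
\end{description}
This is the analogue of the regular-edge condition of El Karoui (2007). It holds, for example, if $H_x$ has an atom at $\lim\|\Sigma_x\|$ and $H_y$ has an atom at $\lim\|\Sigma_y\|$. Under (d), $\psi_*$ is an interior minimizer and $\Lambda_n\to\Lambda$ in a complex neighborhood of it. Hence $\psi_n\to\psi_*$ and $\lambda_{+,n}\to\lambda_+$. Define
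\[
\sigma=\Big\{\frac12\lambda_+^2\,\Lambda''(\psi_*)\Big\}^{1/3}>0 .
\]
Let $\chi_1>\chi_2>\cdots$ be the joint limit in law of $n^{2/3}(\lambda_j^{\rm GOE}-2)$, $j\ge1$, for the Gaussian orthogonal ensemble with limiting spectrum $[-2,2]$. In particular, $\chi_1$ has the type-1 Tracy--Widom law. The relevant condition on an entry $w$ is
\begin{equation}\label{tail}
\lim_{s\to\infty}s^4\,\PP(|w|>s)=0 .
\end{equation}

\begin{theorem}\label{th:tw}
Suppose that Assumptions (a)--(d) hold.
\begin{itemize}
\item[(i)] If both arrays satisfy \eqref{tail}, then for every fixed $k$,
\[
\Big(\frac{n^{2/3}(\lambda_j-\lambda_{+,n})}{\sigma}\Big)_{1\le j\le k}\ \xrightarrow{\ \mathcal D\ }\ (\chi_j)_{1\le j\le k}.
\]
\item[(ii)] If one array violates \eqref{tail}, then $\limsup_n\PP(\lambda_1>L)>0$ for every $L$, so the conclusion of (i) fails.
\end{itemize}
\end{theorem}

As an illustration, take $H_x=H_y=\delta_1$ and $c_1=c_2=2$. Then $u_*\approx0.603$, $\lambda_+\approx9.945$, $\sigma\approx5.31$ and $\ell_x=\ell_y\approx3.32$. At $n=1600$, the limit law gives $\lambda_1$ a mean of about $9.899$ and a standard deviation of about $0.049$. The simulated values in Table 4.1 of LWY are $9.8950$ and $0.0479$.

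The constants can be estimated from the two marginal spectra. Let $d_1\ge\dots\ge d_n$ be the eigenvalues of $PD_xP$. For $\psi>0$, let $\hat\omega_x(\psi)>d_1$ solve $n^{-1}\sum_jd_j/(\omega-d_j)=\psi$, and define $\hat\omega_y$ in the same way. Put
\[
\hat\Lambda(\psi)=\frac{\psi}{1+\psi}\,\hat\omega_x(\psi)\,\hat\omega_y(\psi),\qquad
\hat\lambda_+=\min\hat\Lambda=\hat\Lambda(\hat\psi),\qquad
\hat\sigma^3=\frac12\hat\lambda_+^2\hat\Lambda''(\hat\psi).
\]

\begin{corollary}\label{co:test}
Theorem~\ref{th:tw}(i) remains true with $(\hat\lambda_+,\hat\sigma)$ in place of $(\lambda_{+,n},\sigma)$.
\end{corollary}

Comparing $n^{2/3}(\lambda_1-\hat\lambda_+)/\hat\sigma$ with a Tracy--Widom quantile therefore gives a test of independence with the correct asymptotic level.

\section{Application to finite-rank dependence}\label{sec:spike}

\subsection{Extreme eigenvalues under finite-rank dependence}

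The dependence model of LWY is
\begin{equation}\label{model}
\bz=\varepsilon\Big(\sum_{k=1}^m\theta_k\bu_k\bv_k'\Big)\bx+\by,\qquad \theta_1>\dots>\theta_m>0 .
\end{equation}
The vectors $\bu_k$ and $\bv_k$ are uniform on the unit spheres of $\mathbb R^q$ and $\mathbb R^p$, and are common to all observations. The variable $\varepsilon$ has mean $0$ and variance $1$, and is drawn afresh for each observation. All these variables are independent of each other and of $(\bx,\by)$. Let $\tilde\lambda_1\ge\tilde\lambda_2\ge\cdots$ be the eigenvalues of the DCM $S_{xz}$.

For $\lambda\ge\lambda_+$, let $v_\lambda=v(\psi)$, where $\psi\le\psi_*$ solves $\Lambda(\psi)=\lambda$. The decreasing function $g$ and the critical strength $\theta_0$ of LWY are then
\[
g(\lambda)=\bar\gamma_x\int\frac{v_\lambda}{c_2-tv_\lambda}\,dH_y(t),\qquad
\theta_0=g(\lambda_+)^{-1/2}=\Big(\bar\gamma_x\int\frac{dH_y(t)}{\ell_y-t}\Big)^{-1/2}.
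\]
Let $m_0=\#\{k:\theta_k>\theta_0\}$.

\begin{theorem}\label{th:spike}
Suppose that Assumptions (a)--(d) and \eqref{tail} hold in model \eqref{model}.
\begin{itemize}
\item[(i)] In probability, $\tilde\lambda_k\to g^{-1}(\theta_k^{-2})$ for $k\le m_0$, and $\tilde\lambda_k\to\lambda_+$ for each fixed $k>m_0$.
\item[(ii)] If no $\theta_k$ equals $\theta_0$, then $n^{2/3}(\tilde\lambda_{m_0+j}-\lambda_j)\to0$ in probability for each fixed $j$. Hence the $\tilde\lambda_{m_0+j}$ have the joint limit law of Theorem~\ref{th:tw}(i).
\item[(iii)] Both statements remain true if the vector $\bx$ in \eqref{model} is replaced by an independent copy.
\end{itemize}
\end{theorem}

\begin{remark}
In (iii), given the directions $\bu_k$ and $\bv_k$, the vector $\bz$ is independent of $\bx$ and has the same law as in \eqref{model}. So the presence and the limiting positions of the outliers are determined by the marginal laws. They are evidence of dependence only if one knows beforehand that the covariance matrix of $\bz$ would have no such spikes under independence.
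\end{remark}

\begin{remark}
We do not determine the fluctuations of the outliers, nor the fluctuations in the two boundary cases, namely $\theta_k=\theta_0$ and equality in \eqref{weak}.
\end{remark}

\subsection{The estimator of the order of dependence}

LWY estimate $m_0$ by $\hat m_0=\min\{j\ge1:\tilde\lambda_{j+1}/\tilde\lambda_j>1-d_n\}-1$, where $d_n\downarrow0$. The first $m_0$ ratios have limits below $1$, and Theorem~\ref{th:spike}(ii) describes the next ratio. Since $\chi_1-\chi_2$ has a continuous law on $(0,\infty)$, we obtain the following.

\begin{corollary}
Under the conditions of Theorem~\ref{th:spike}(ii), if $d_n\to0$ and $n^{2/3}d_n\to d\in[0,\infty]$, then
\[
\PP(\hat m_0=m_0)\to\PP(\chi_1-\chi_2<d\lambda_+/\sigma).
\]
\end{corollary}

The estimator is thus consistent when $n^{2/3}d_n\to\infty$. Contrary to a remark in Section 4.3 of LWY, not every vanishing sequence works: the success probability tends to $0$ when $n^{2/3}d_n\to0$.

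\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. {\it Ann. Probab.} 32, 553--605.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. {\it Ann. Probab.} 33, 1643--1697.
\item Belinschi, S., Bercovici, H., Capitaine, M. and F\'evrier, M. (2017). Outliers in the spectrum of large deformed unitarily invariant models. {\it Ann. Probab.} 45, 3571--3625.
\item Benaych-Georges, F. and Nadakuditi, R. R. (2011). The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. {\it Adv. Math.} 227, 494--521.
\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. {\it Geom. Funct. Anal.} 34, 1734--1838.
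\item Collins, B. and Male, C. (2014). The strong asymptotic freeness of Haar and deterministic matrices. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 47, 147--163.
\item Ding, X. and Yang, F. (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. {\it Ann. Appl. Probab.} 28, 1679--1738.
\item Ding, X. and Yang, F. (2022). Tracy--Widom distribution for heterogeneous Gram matrices with applications in signal detection. {\it IEEE Trans. Inform. Theory} 68, 6682--6715.
\item El Karoui, N. (2007). Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. {\it Ann. Probab.} 35, 663--714.
\item Fan, Z. and Johnstone, I. M. (2022). Tracy--Widom at each edge of real covariance and MANOVA estimators. {\it Ann. Appl. Probab.} 32, 2967--3003.
\item Grinberg, V. S. and Sevast'yanov, S. V. (1980). Value of the Steinitz constant. {\it Funct. Anal. Appl.} 14, 125--126.
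\item Han, X., Pan, G. and Zhang, B. (2016). The Tracy--Widom law for the largest eigenvalue of F type matrices. {\it Ann. Statist.} 44, 1564--1592.
\item Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. {\it Ann. Statist.} 29, 295--327.
\item Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. {\it Probab. Theory Related Fields} 169, 257--352.
\item Lee, J. O. and Schnelli, K. (2016). Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. {\it Ann. Appl. Probab.} 26, 3786--3839.
\item Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. {\it Duke Math. J.} 163, 117--173.
\item Li, W., Wang, Q. and Yao, J. (2023). Eigenvalue distribution of a high-dimensional distance covariance matrix with application. {\it Statist. Sinica} 33, 149--168.
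\item Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. {\it Ann. Probab.} 37, 1778--1840.
\item Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. {\it J. Multivariate Anal.} 54, 295--309.
\item Sz\'ekely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. {\it Ann. Statist.} 35, 2769--2794.
\item Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. {\it Acta Math.} 206, 127--204.
\item Wang, Z. and Qin, B. (2026). Local laws and outlier eigenvalues for spiked separable covariance matrices. arXiv:2608.29872.
\item Yang, F. (2019). Edge universality of separable covariance matrices. {\it Electron. J. Probab.} 24, paper 123.
\item Yin, Y. Q., Bai, Z. D. and Krishnaiah, P. R. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. {\it Probab. Theory Related Fields} 78, 509--521.
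\item Zhu, C., Zhang, X., Yao, S. and Shao, X. (2020). Distance-based and RKHS-based dependence metrics in high dimension. {\it Ann. Statist.} 48, 3366--3394.
\end{list}}

\newpage
\appendix
\centerline{\large\bf Supplementary Material}
\medskip

Below, $K$ and $c$ are large and small positive constants that may change from line to line, and ``w.h.p.'' means with probability tending to one. We write $\preceq$ for the Loewner order.

\section{Technical tools}

Let $\Sigma$ and $T$ be deterministic nonnegative definite matrices of sizes $q\times q$ and $N\times N$. Let $W$ be $q\times N'$ with i.i.d.\ standardized entries, where $N'\in\{N,N+1\}$, and let $O$ be $N'\times N$ with orthonormal columns. Put
\[
M=n^{-1/2}\Sigma^{1/2}WOT^{1/2},\qquad Q=M'M,\qquad G(z)=\begin{pmatrix}I&-M\\-M'&zI\end{pmatrix}^{-1}.
\]
The eigenvalues of $Q$ are $\mu_1\ge\mu_2\ge\cdots$, and the lower right block of $G(z)$ is $(z-Q)^{-1}$. Define
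\[
R(v)=\frac1n\tr\Sigma(I-v\Sigma)^{-1},\qquad \Theta(z,v)=\frac1n\tr T(zI-R(v)T)^{-1}-v .
\]
Subscripts on $\Theta$ denote partial derivatives. We call $(\Sigma,T)$ {\em regular}, with edge $e$ and critical point $v_0$, if $\Theta(e,v_0)=\Theta_v(e,v_0)=0$ and, for a fixed $\delta>0$,
\begin{equation}\label{reg}
\tfrac qn,\ \tfrac Nn,\ \tfrac1n\tr\Sigma,\ \tfrac1n\tr T,\ \|\Sigma\|,\ \|T\|,\ v_0,\ e\in[\delta,\delta^{-1}],\qquad
v_0\|\Sigma\|\le1-\delta,\qquad R(v_0)\|T\|\le(1-\delta)e .
\end{equation}
Under \eqref{reg}, $\Theta$ is analytic and bounded in a fixed complex neighborhood of $(e,v_0)$, with $\Theta_z\le-c$ and $\Theta_{vv}\ge c$ at that point. The inverse function theorem gives a {\em stability property}: if \eqref{reg} holds and $|\Theta|+|\Theta_v|\le\epsilon$ at $(e,v_0)$ with $\epsilon$ small, then the pair is regular, with edge $e+O(\epsilon)$ and critical point $v_0+O(\epsilon)$.

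For a regular pair and $z>e$, the convex function $\Theta(z,\cdot)$ has one root $v(z)$ in $(0,v_0)$. This root is analytic in $z$, and near $e$,
\[
v(z)=v_0-\{2|\Theta_z|(z-e)/\Theta_{vv}\}^{1/2}+O(|z-e|).
\]
Its continuation to complex $z$ solves the self-consistent equation of Yang (2019). So $e$ is the right edge of the deterministic equivalent of the spectrum of $Q$, and \eqref{reg} implies the assumptions of that paper on $(\Sigma,T)$.

The deterministic equivalent of $n^{-1}\tr(z-Q)^{-1}$ is $(N/n+vR(v))/z$, with $v=v(z)$. Also, $\Theta=\Theta_v=0$ gives $(vR)'(v_0)=eR'(v_0)|\Theta_z|$. Hence the density of eigenvalues at $e-x$ is $n\pi^{-1}\varsigma^{-3/2}\sqrt x\,(1+o(1))$ as $x\downarrow0$, where
\begin{equation}\label{scale}
\varsigma^3=\frac{\Theta_{vv}}{2R'(v_0)^2|\Theta_z|^3}\qquad\text{at }(e,v_0).
\end{equation}

\begin{lemma}[Yang (2019), Theorem 3.6]\label{le:ll}
Let $(\Sigma,T)$ be regular and $W$ Gaussian. Put $\Pi(z)=\diag\{(I-v(z)\Sigma)^{-1},(zI-R(v(z))T)^{-1}\}$. For all $\epsilon,D>0$, deterministic unit vectors $x,y$, and $z=E+\ii\eta$ with $|E-e|\le c$ and $n^{-1+\epsilon}\le\eta\le1$, with probability $1-O(n^{-D})$,
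\[
|x'(G(z)-\Pi(z))y|\le n^\epsilon\Big(\sqrt{\frac{|\Im v(z)|}{n\eta}}+\frac1{n\eta}\Big).
\]
\end{lemma}

Let $\Pi_E=\Pi(\max\{E,e\})$, a real block-diagonal matrix. Since $v$ is $\frac12$-H\"older near $e$, the lemma gives, with probability $1-O(n^{-D})$,
\begin{equation}\label{ll}
|x'(G(E+\ii\eta)-\Pi_E)y|\le n^{-0.32}\quad\text{for } e-Kn^{-2/3}\le E\le e+c,\quad n^{-2/3-0.01}\le\eta\le n^{-2/3}.
\end{equation}

\begin{lemma}[a special case of Ding and Yang (2022), Theorem III.2]\label{le:dy}
Let $(\Sigma,T)$ be regular and $W$ Gaussian. Suppose that each of $\Sigma$ and $T$ has at most two distinct eigenvalues, all at least $c$ and of multiplicity at least $cn$. Then $(n^{2/3}(\mu_j-e)/\varsigma)_{j\le k}\to(\chi_j)_{j\le k}$ in distribution for each $k$.
\end{lemma}

\begin{lemma}[Brailovskaya and van Handel (2024), Theorem 2.6]\label{le:bvh}
Let $Z=Z_0+\sum_iZ_i$ be a $d\times d$ symmetric matrix, with $Z_0$ deterministic and the $Z_i$ independent, symmetric and centered, $\|Z_i\|\le\rho$. Let $Z^G$ be an independent Gaussian matrix with the same mean and covariance. Put $s^2=\|\E(Z-Z_0)^2\|$ and $s_*^2=\sup\E|x'(Z-Z_0)y|^2$, the supremum being over unit vectors. With probability at least $1-d\exp(-t)$, the Hausdorff distance between the spectra of $Z$ and $Z^G$ is at most $K(s_*t^{1/2}+\rho^{1/3}s^{2/3}t^{2/3}+\rho t)$.
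\end{lemma}

\begin{lemma}\label{le:cum}
Let $W^\xi$ have i.i.d.\ entries distributed as a standardized variable $\xi$, and let $W^G$ be standard Gaussian. Write $\partial_\alpha$ for the derivative in the entry $\alpha$. If $\mathcal F$ has bounded derivatives up to order $k_0\ge4$, then
\[
|\E\mathcal F(W^\xi)-\E\mathcal F(W^G)|\le K\,\E|\xi|^{k_0}\Big(\sum_{k=3}^{k_0-1}\sup\Big|\sum_\alpha\partial_\alpha^k\mathcal F\Big|+\sum_\alpha\sup|\partial^{k_0}_\alpha\mathcal F|\Big).
\]
\end{lemma}
To see this, differentiate $\E\mathcal F(\sqrt t\,W^\xi+\sqrt{1-t}\,W^G)$ in $t$ and apply the cumulant expansion of Lytova and Pastur (2009, Proposition 3.1). The terms of order two cancel.

Finally, let $w$ satisfy \eqref{tail}, and put $\hat w=w\mathbf 1\{|w|\le\sqrt n\}$. Integrating the tail gives
\begin{equation}\label{trunc}
\PP(w\ne\hat w)=o(n^{-2}),\quad\E\hat w=o(n^{-3/2}),\quad\E\hat w^2=1+o(n^{-1}),\quad\E\hat w^4=O(\log n),\quad\E|\hat w|^5=o(\sqrt n).
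\end{equation}
We write $\tilde w$ for the standardized version of $\hat w$.

\section{Proofs}

\subsection{The edge of a separable covariance matrix}

\begin{proposition}\label{pr:sep}
Let $(\Sigma,T)$ be regular, and let the entries of $W$ satisfy \eqref{tail}.
\begin{itemize}
\item[(i)] For each $k$, $(n^{2/3}(\mu_j-e)/\varsigma)_{j\le k}\to(\chi_j)_{j\le k}$ in distribution.
\item[(ii)] For deterministic bounded vectors $x,y$ and deterministic $E\in[e-Kn^{-2/3},e+c]$, we have $x'(G(E)-\Pi_E)y\to0$ in probability.
\end{itemize}
\end{proposition}

The proposition holds along every sequence of regular pairs, and hence uniformly over such pairs for fixed $\delta$. Its proof has five steps.

\medskip\noindent{\em Step 1. Smoothed counting functions.}
Fix $\eta=n^{-2/3-0.01}$ and define
\[
\mathcal N_E=\frac1\pi\sum_j\{2\arg(E+\ii\eta-\mu_j)-\arg(E+2\ii\eta-\mu_j)\},\qquad
\mathcal R_E=\sum_j\log\frac{(E-\mu_j)^2+4\eta^2}{(E-\mu_j)^2+\eta^2}.
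\]
Put $t=(E-\mu_j)/\eta$. The $j$th term of $\mathcal R_E$ lies between $(1+t^2)^{-1}$ and $3(1+t^2)^{-1}$. The $j$th term of $\mathcal N_E$ is $\mathbf 1\{\mu_j>E\}+O((1+|t|)^{-3})$. Therefore
\begin{equation}\label{count}
|\mathcal N_E-\#\{j:\mu_j>E\}|\le K\mathcal R_E .
\end{equation}
Fix finitely many reals $t_l$. Put $E_l=e+\varsigma t_ln^{-2/3}$ and $\bL=(\mathcal N_{E_l},\mathcal R_{E_l})_l$. By \eqref{count}, statement (i) follows if, for every choice of the $t_l$,
\begin{equation}\label{crit}
\bL\xrightarrow{\ \mathcal D\ }(\#\{j:\chi_j>t_l\},0)_l .
\end{equation}
Conversely, for Gaussian $W$, statement (i) implies \eqref{crit}. Indeed, (i) implies that w.h.p.\ no eigenvalue lies within $\eta_1=n^{-2/3}/\log n$ of $E_l$. On that event, \eqref{ll} gives
\[
\mathcal R_{E_l}\le\frac{6\eta^2}{\eta_1}\,|\Im\tr(E_l+\ii\eta_1-Q)^{-1}|\le\frac{K\eta^2n^{0.68}}{\eta_1}\to0 .
\]

It remains to compare $\E f(\bL)$ between models, for bounded $f$ with bounded derivatives of all orders. Each component of $\bL$ has the form
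\begin{equation}\label{form}
\mathcal L=\Re\sum_{k=1}^2\beta_k\log\det(z_k-Q),\qquad z_k=E_l+k\ii\eta,\qquad\Re(\beta_1+\beta_2)=0,
\end{equation}
where $\log\det(z-Q)=\sum_j\log(z-\mu_j)$.

\medskip\noindent{\em Step 2. Gaussian case.}
Rescale $T$ so that $e=1$. By orthogonal invariance, $Q=\sum_i\tau_ir_ir_i'$, where the $\tau_i$ are the eigenvalues of $\Sigma$ and the $r_i$ are i.i.d.\ $N(0,T/n)$. Call $s_i=\tau_i/(1-v_0\tau_i)$ the {\em weight} of row $i$, and put $I_k=n^{-1}\sum_is_i^k$. Then
\[
R(v_0)=I_1,\qquad R'(v_0)=I_2,\qquad R''(v_0)=2I_3 .
\]
Call a family of $O(n)$ bounded nonnegative weights {\em admissible} if it has the same $I_1,I_2,I_3$ up to $O(1/n)$. By stability and \eqref{scale}, such a family defines, together with $T$, a regular pair with edge $1+O(1/n)$ and scale $\varsigma+O(1/n)$.

Take an admissible family, with matrix $Q_0$. Add a fixed number of rows $r_a$ with bounded weights $S=\diag(s_a)$, and let
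\[
\Xi(z)=\big(r_a'(z-Q_0)^{-1}r_b\big)_{a,b}-v_0I .
\]
We have $n^{-1}\tr T(I-I_1T)^{-1}=v_0$. Apply \eqref{ll} conditionally on the $r_a$, and then the concentration of Gaussian quadratic forms. This shows that the event $\mathcal E$ on which $\|\Xi(z_k)\|\le Kn^{-0.32}$ for all the points $z_k$ has probability $1-O(n^{-D})$. The determinant formula for a finite-rank update gives
\[
\det(z-Q)=\det(z-Q_0)\prod_a(1-v_0\tau_a)\,\det(I-S\,\Xi(z)).
\]
The middle factor is positive and does not depend on $z$, so it cancels in \eqref{form}. By continuity in $S$, on $\mathcal E$ we get
\[
\mathcal L(Q)=\mathcal L(Q_0)+\Re\sum_k\beta_k\tr\log(I-S\,\Xi(z_k)).
\]
Hence the function $(s_a)\mapsto\E[f(\bL)\mathbf 1_{\mathcal E}]$ has derivatives of order $j$ bounded by $Kn^{-0.32j}$. It is symmetric, because the $r_a$ are exchangeable. Its Taylor polynomial of degree three at $0$ therefore depends only on $\sum s_a$, $\sum s_a^2$ and $\sum s_a^3$. Since a row of weight zero has no effect, we obtain two rules.
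\begin{itemize}
\item[(R1)] Adding or deleting a bounded number of rows changes $\E f(\bL)$ by $O(n^{-0.32})$.
\item[(R2)] Replacing a bounded group of rows by another one with the same three power sums changes $\E f(\bL)$ by $O(n^{-1.28})$.
\end{itemize}

We now choose a target family. The probability measure $(nI_1)^{-1}\sum_is_i\delta_{s_i}$ has mean $\bar s=I_2/I_1\ge c$ and some bounded variance $d^2$. The two-point law with masses $\pi_1=1/(1+\epsilon^2)$ and $\pi_2=1-\pi_1$ at
\[
y_1=\bar s-\epsilon d,\qquad y_2=\bar s+d/\epsilon
\]
has the same mean and variance. Fix $\epsilon>0$ so small that $y_1\ge\bar s/2$. The family with $\lfloor nI_1\pi_l/y_l\rfloor$ rows of weight $y_l$, for $l=1,2$, is admissible. Its population matrix $\Sigma^\circ$ is of the kind required in Lemma~\ref{le:dy}.

To pass from $\Sigma$ to $\Sigma^\circ$, we delete the old rows and insert the new ones, one at a time. Each operation changes the vector of power sums by $\pm(s,s^2,s^3)$, and the total change is $O(1)$. By the Steinitz lemma (Grinberg and Sevast'yanov, 1980), the operations can be ordered so that all partial sums of these changes have norm at most a constant $K_0$.

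We absorb these partial sums in a buffer of $3L$ extra rows, with $L$ rows at each of three weights close to $1$, $2$ and $3$. The Jacobian of the power sums in the three weights is a nonzero multiple of a Vandermonde determinant. So, for a large fixed $L$, adjusting these weights can compensate any change of norm at most $K_0$.

Now add the buffer, perform the $O(n)$ operations while keeping the total power sums exactly constant, and remove the buffer. All the families that occur are admissible. By (R1) and (R2), the total change in $\E f(\bL)$ is $O(n^{-0.28})$. By Step 1, statement (i) for $(\Sigma^\circ,T)$ implies (i) for $(\Sigma,T)$.

Transposing $M$ preserves the nonzero eigenvalues of $Q$, and it preserves regularity, with $R(v_0)/e$ as the new critical point. So the same argument replaces $T$ by a matrix $T^\circ$ of the same kind as $\Sigma^\circ$. Lemma~\ref{le:dy} applies to $(\Sigma^\circ,T^\circ)$. This proves (i) and \eqref{crit} for Gaussian $W$.

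\medskip\noindent{\em Step 3. Entries with light tails.}
Let $m_3=\E\tilde w^3$ and $m_4=\E\tilde w^4$, so that $m_4-m_3^2\ge1$. Let $y_\pm$ be the roots of $y^2-m_3y-(m_4-m_3^2)$. Let $\xi$ equal $y_\pm$ with probability $1/\{y_\pm(y_\pm-y_\mp)\}$, and $0$ otherwise. Then $\xi$ has the same first four moments as $\tilde w$, and $|\xi|\le K\sqrt{\log n}$. We compare $W^\xi$ with $W^G$.

For an entry $\alpha=(i,j)$, let $a=a_i=(\Sigma^{1/2}\mathbf e_i,0)$, $b=b_j=(0,T^{1/2}O'\mathbf e_j)$ and $V=ab'+ba'$. Then
\begin{equation}\label{der}
\partial_\alpha^kG=k!\,n^{-k/2}(GV)^kG,\qquad\partial^k_\alpha\log\det(z-Q)=-(k-1)!\,n^{-k/2}\tr(GV)^k .
\end{equation}
Write $G_{xy}=x'Gy$ and $\Pi=\Pi_{E_1}$. For the proof of (ii), Steps 3 and 4 are run with the single level $E_1=E$ and with $f\equiv1$. Let $\mathcal V$ consist of all the $a_i$ and $b_j$, the two vectors in (ii), and
\[
\bar a=n^{-1/2}\sum_i\Pi_{a_ia_i}a_i,\qquad\bar b=n^{-1/2}\sum_j\Pi_{b_jb_j}b_j .
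\]
Note that $\|\sum_{x\in\mathcal V}xx'\|\le K$.

Put $\Psi=n^{-0.3}$ and $r=200$. Let $(\Delta_\nu)$ list the real and imaginary parts of $(G(z)-\Pi)_{xy}/\Psi$, for $x,y\in\mathcal V$ and $z$ among the points in \eqref{form}. There are $O(n^2)$ of them. Take a smooth $\varphi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\Phi=\sum_\nu\Delta_\nu^{2r},\qquad\mathcal F=\varphi(\Phi)f(\bL).
\]
For $W^G$, \eqref{ll} shows that $\Phi\le1$ w.h.p.

By the chain rule, $\partial^k_\alpha\mathcal F$ is a linear combination of products
\[
\mathcal P_\alpha=\prod_{l=1}^h\partial_\alpha^{k_l}U_l,\qquad k_l\ge1,\quad k_1+\dots+k_h=k,
\]
where each $U_l$ is a $\Delta_\nu$ or a component of $\bL$. The coefficients do not depend on $\alpha$, and they vanish unless $\Phi\le2$. Their absolute values sum to at most $Kn^{k/r}$, because H\"older's inequality gives $\sum_\nu|\Delta_\nu|^{2r-j}\le Kn^{j/r}$ when $\Phi\le2$.

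Fix such a product and assume $\Phi\le2$. For $y\in\{a,b\}$, put $\rho_y=\Psi+\sum_x|\Pi_{xy}|$, where $x$ runs over the boundedly many vectors that occur in the $U_l$. Then $\rho_y\le K$ and
\begin{equation}\label{rho}
\sum_i\rho_{a_i}\le Kn\Psi,\qquad\sum_i\rho_{a_i}^j\le K(1+n\Psi^j)\quad(j\ge2),
\end{equation}
and the same holds for the $b_j$. We claim that every $U_l$ satisfies
\begin{equation}\label{bounds}
|\partial_\alpha U_l|\le Kn^{-1/2}\rho_a\rho_b/\Psi,\qquad|\partial^k_\alpha U_l|\le Kn^{-k/2}(\rho_a^2+\rho_b^2)/\Psi .
\end{equation}
For a $\Delta_\nu$, this follows from \eqref{der}. For a component $\mathcal L$, replace $G$ by $\Pi$ in $\tr(GV)^k$, with error $O(\Psi)$. The main term is real and the same at $z_1$ and $z_2$, so it cancels in \eqref{form}. Thus $|\partial_\alpha^k\mathcal L|\le Kn^{-k/2}\Psi$, which implies \eqref{bounds}.

We next show that $|\sum_\alpha\mathcal P_\alpha|\le Kn^{-0.1}$ for $3\le k\le10$. There are four cases.
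\begin{itemize}
\item If $h=k$, then \eqref{rho} and \eqref{bounds} give the bound $Kn^{-k/2}\Psi^{-k}(1+n\Psi^k)^2\le Kn^{-0.4}$.
\item If $k\ge4$ and $h<k$, they give $Kn^{1-k/2}\Psi^{-h}(1+n\Psi^{2h})\le K(n^{0.7-0.2k}+n^{-0.3})$.
\item If $k=3$ and $h=2$, they give $Kn^{-3/2}\Psi^{-2}\cdot n\Psi^3\cdot n\Psi=Kn^{-0.1}$.
\item Let $k=3$ and $h=1$, and consider $\partial_\alpha^3G_{xy}/\Psi$. The terms with a middle factor $G_{ab}=O(\Psi)$ sum to at most $Kn^{-3/2}\cdot n\cdot n\Psi^2=Kn^{-0.1}$. The other terms are multiples of $n^{-3/2}G_{xa}G_{bb}G_{aa}G_{by}/\Psi$ and of the same term with $a$ and $b$ exchanged. Replacing $G_{aa}G_{bb}$ by $\Pi_{aa}\Pi_{bb}$ costs $Kn^{-0.1}$ again. What is left sums to $n^{-1/2}G_{x\bar a}G_{\bar by}/\Psi=O(n^{-0.2})$. For a component $\mathcal L$, use $\tr(GV)^3=2G_{ab}^3+6G_{ab}G_{aa}G_{bb}$. The same replacement gives the bound $K(n^{1/2}\Psi^2+n^{-1/2}|G_{\bar a\bar b}|)\le Kn^{-0.1}$.
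\end{itemize}
Consequently $|\sum_\alpha\partial_\alpha^k\mathcal F|\le Kn^{-0.05}$ for $3\le k\le10$ and for all $W$. Also, by \eqref{bounds},
\[
|\partial_\alpha^{11}\mathcal F|\le Kn^{11/r}(n^{-1/2}/\Psi)^{11}\le Kn^{-2.1}.
\]
Lemma~\ref{le:cum} now gives $\E\mathcal F(W^\xi)-\E\mathcal F(W^G)\to0$. Taking $f\equiv1$ shows that $\E\varphi(\Phi)\to1$ for $W^\xi$, so $\Phi\le2$ w.h.p. The cutoff can then be dropped, and \eqref{crit} holds for $W^\xi$.

\medskip\noindent{\em Step 4. Entries satisfying \eqref{tail}.}
Fix $\epsilon>0$. Use the weaker cutoff
\[
\Phi_1=\sum_\nu(\Psi\Delta_\nu/\epsilon)^{2r},\qquad\mathcal F_1=\varphi(\Phi_1)f(\bL).
\]
Assume $\Phi_1\le2$. Then all $G_{xy}$ with $x,y\in\mathcal V$ are bounded. Moreover, for $y\in\{a,b\}$,
\[
\sum_{x\in\mathcal V}|G_{xy}|^{2r}\le K\sum_{x\in\mathcal V}|\Pi_{xy}|^{2r}+K\Phi_1\le K,
\]
because $\sum_x|\Pi_{xy}|^2\le K$. By \eqref{der},
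\[
|\partial_\alpha^kG_{xy}|\le Kn^{-k/2}(|G_{xa}|+|G_{xb}|)(|G_{ya}|+|G_{yb}|).
\]
So the vector $(\partial_\alpha^k\Psi\Delta_\nu)_\nu$ has $\ell^{2r}$ norm at most $Kn^{-k/2}$. H\"older's inequality then gives $|\partial_\alpha^k\Phi_1|\le Kn^{-k/2}$, with $K$ depending on $\epsilon$. The same bound holds for $\bL$, by \eqref{der}. Therefore
\[
|\partial^k_\alpha\mathcal F_1|\le Kn^{-k/2}\qquad\text{for $k\le5$ and all $W$},
\]
with no loss of a power of $n$.

Let $\hat W$ be the matrix of truncated entries, which equals $W$ w.h.p. Replace its entries one at a time by those of $W^\xi$, expanding around $0$ to fourth order. By \eqref{trunc},
\[
|\E\mathcal F_1(\hat W)-\E\mathcal F_1(W^\xi)|\le Kn^2\Big\{\sum_{k=1}^4n^{-k/2}|\E\hat w^k-\E\tilde w^k|+n^{-5/2}\E(|\hat w|^5+|\xi|^5)\Big\}\to0 .
\]
For $W^\xi$, Step 3 shows that $\Phi_1\to0$ in probability. As before, we conclude that $\Phi_1\le2$ w.h.p.\ for $W$, and that \eqref{crit} holds for $W$. This proves (i). Since $\epsilon$ is arbitrary, we also obtain, in probability,
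\begin{equation}\label{iso}
\max_{x,y\in\mathcal V}|(G(E+\ii\eta)-\Pi_E)_{xy}|\to0 .
\end{equation}

\medskip\noindent{\em Step 5. Real spectral parameter.}
For $x=(x_1,x_2)$, put $\hat x=M'x_1+x_2$. Then $G_{xy}(z)=x_1'y_1+\hat x'(z-Q)^{-1}\hat y$. By (i), w.h.p.\ no $\mu_j$ lies within $\eta$ of $E$. On that event, the spectral theorem and the Cauchy--Schwarz inequality give
\[
|G_{xy}(E)-G_{xy}(E+\ii\eta)|^2\le2\,|\Im G_{xx}(E+\ii\eta)|\,|\Im G_{yy}(E+\ii\eta)| .
\]
The right side tends to $0$ by \eqref{iso}, since $\Pi_E$ is real. This proves (ii).\qed

\subsection{Linear statistics of the first sample}

From now on, $N=n-1$ and $O$ is $n\times N$ with $OO'=P$. Put
\[
A=O'(p^{-1}X'X+\gamma_xI)O,\qquad\psi_A(\omega)=\frac1n\tr A(\omega-A)^{-1},\qquad\omega_*=\frac{1+\psi_*}{u_*} .
\]

\begin{lemma}\label{le:lss}
Assume (a)--(d) and \eqref{tail}. Then $\kappa_x-\gamma_x=o_p(n^{-0.8})$. The map $\psi\mapsto(1+\psi)/u_n(\psi)$ has an analytic inverse $\psi_{xn}$ in a fixed neighborhood of $\omega_*$, and w.h.p.
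\[
\|A\|\le\omega_*-c,\qquad\sup_{\omega\in\mathbb C,\ |\omega-\omega_*|\le c}|\psi_A(\omega)-\psi_{xn}(\omega)|\le n^{-0.8}.
\]
The same statements hold for the second sample.
\end{lemma}

\begin{proof}
After truncation, \eqref{trunc} shows that $\kappa_x-\gamma_x$ has mean $o(1/n)$ and variance $O(n^{-2}\log n)$. This gives the first claim.

The equation $\Lambda'(\psi_*)=0$ reads
\[
1+\frac{\psi_*}{1+\psi_*}=\frac{\psi_*}{\psi_*+u_*^2R_x'(u_*)}+\frac{\psi_*}{\psi_*+v_*^2R_y'(v_*)} .
\]
The last term is less than $1$, so $u_*^2R_x'(u_*)<1$. Thus the convex function $1/u+R_x(u)$, which equals $\omega_*$ at $u_*$, has a negative derivative on $(0,u_*+c]$. The same holds for $1/u+R_{xn}(u)$ when $n$ is large. Let $g_n$ be the inverse of the latter function, so that $\psi_{xn}(\omega)=\omega g_n(\omega)-1$. By Silverstein and Choi (1995), $g_n$ is the Cauchy transform of the deformed Mar\v cenko--Pastur law associated with $p^{-1}X'X+\gamma_xI$, and the support of that law lies below $\omega_*-c$.

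To bound the norm, raise the top $\lceil\epsilon p\rceil$ eigenvalues of $\Sigma_x$ to $\|\Sigma_x\|$, and call the result $\Sigma_x^\epsilon$. This increases $X'X$. The pair $(\Sigma^\epsilon_x/c_{n1},I_n)$ has edge $\min_u\{1/u+R(u)\}$. It is regular, because at the minimizer $u^2R'(u)=1$, and the atom at the top then keeps $u\|\Sigma_x\|/c_{n1}$ away from $1$. Evaluating at $u_*+c$ shows that this edge is at most $\omega_*-\gamma_x-c'+K\epsilon$, for some $c'>0$. For small $\epsilon$, Proposition~\ref{pr:sep}(i) gives the bound on $\|A\|$. Applied with $\Sigma=T=I$, it also gives $\|W_1\|=O_p(\sqrt n)$.

By \eqref{trunc}, replacing the entries by copies of $\tilde w$ moves the eigenvalues by $o_p(1/n)$. Make this replacement. Fix $\epsilon_0>0$ and a bounded $z$ with $|\Im z|=\epsilon_0$, and let $\mathcal T=\tr(z-p^{-1}X'X)^{-1}$. Then $\mathcal T=\tr JG(z)$, where $G$ corresponds to the pair $(\Sigma_x/c_{n1},I_n)$ and $J$ projects onto the second block. Here $\|G(z)\|\le K$ for every $W_1$.

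By \eqref{der}, $|\partial_\alpha^k\mathcal T|\le Kn^{-k/2}$. For odd $k$, each term of $\partial_\alpha^k\mathcal T$ contains a factor $G_{ab}$ or $(GJG)_{ab}$, and the squared moduli of these factors sum over $\alpha$ to $O(n)$. Hence
\[
\sum_\alpha|\partial_\alpha\mathcal T|^2\le K,\qquad\sum_\alpha|\partial^3_\alpha\mathcal T|\le K .
\]
By Lemma~\ref{le:cum} with $k_0=4$, $\E\mathcal T$ is within $K\log n$ of its Gaussian value. Resampling the entry $w_\alpha$ as $w'_\alpha$ changes $\mathcal T$ by at most
\[
|w_\alpha-w_\alpha'|\,\big|\partial_\alpha\mathcal T|_{w_\alpha=0}\big|+K(w_\alpha^2+w_\alpha'^2)/n,
\]
and $\partial_\alpha\mathcal T|_{w_\alpha=0}=\partial_\alpha\mathcal T+O(|w_\alpha|/n)$. So the Efron--Stein inequality gives $\operatorname{Var}\mathcal T\le K\log n$. For Gaussian entries, $\E\mathcal T-ng_n(z+\gamma_x)$ is bounded, uniformly on horizontal segments (Bai and Silverstein, 2004, Section 4). Compression by $O$ changes $\mathcal T$ by $O(1)$.

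It follows that $h=\psi_A-\psi_{xn}$ satisfies $\int|h|\le n^{-0.95}$ w.h.p., the integral being over the horizontal sides of the rectangle $|\Re\omega-\omega_*|\le c$, $|\Im\omega|\le\epsilon_0$. By the norm bound, w.h.p.\ $h$ is analytic and bounded on this rectangle. Choose $\epsilon_0$ so small that, seen from any point with $|\omega-\omega_*|\le\epsilon_0/2$, the horizontal sides have harmonic measure at least $0.9$. That measure has a bounded density. Subharmonicity of $\log|h|$ and Jensen's inequality then give $|h(\omega)|\le Kn^{-0.855}$ at these points.
\end{proof}

\subsection{Proof of Theorem \ref{th:tw}}

{\em Part (i).}
The nonzero eigenvalues of $S_{xy}$ are those of $(O'D_xO)(O'D_yO)$. By Lemma~\ref{le:lss}, replacing $\kappa_x,\kappa_y$ by $\gamma_x,\gamma_y$ moves them by $o_p(n^{-2/3})$. So we may take the $\lambda_j$ to be the eigenvalues of
\[
A^{1/2}(B+\gamma_yI)A^{1/2},\qquad B=q^{-1}O'Y'YO .
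\]
Condition on $X$ in the event of Lemma~\ref{le:lss}. Since $\lambda_+=\omega_*R_y(v_*)$ and $R_y(v_*)>\bar\gamma_y$, the matrix
\[
T(t)=(tA^{-1}-\gamma_yI)^{-1}
\]
is positive definite and bounded for $|t-\lambda_+|\le c$. Let $\mu_j(t)$ be the eigenvalues of $T(t)^{1/2}BT(t)^{1/2}$. This is the separable matrix of the pair $(\Sigma_y/c_{n2},T(t))$. By Sylvester's law of inertia, $\lambda_j-t$ and $\mu_j(t)-1$ have the same sign.

\smallskip\noindent{\em The edge.}
For this pair, $R=R_{yn}-\gamma_y$, and at $z=1$,
\[
\Theta=\frac1n\tr\{tA^{-1}-R_{yn}(v)I\}^{-1}-v=\frac{\psi_A(t/R_{yn}(v))-C_{yn}(v)}{R_{yn}(v)} .
\]
Let $\Theta^0(t,v)$ be the last expression with $\psi_{xn}$ in place of $\psi_A$. By Lemma~\ref{le:lss} and Cauchy's estimates, $\Theta-\Theta^0$ and its derivatives in $(t,v)$ are $O(n^{-0.8})$ near $(\lambda_+,v_*)$.

The zero set of $\Theta^0$ is the curve $t=\Lambda_n(C_{yn}(v))$. Hence $\Theta^0=\Theta^0_v=0$ at the point $(\lambda_{+,n},v_n(\psi_n))$. The bounds \eqref{reg} hold there by Assumption (d) and by
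\[
T(t)^{-1}-R(v)I=R_{yn}(v)\{(t/R_{yn}(v))A^{-1}-I\}\succeq cI .
\]
By stability, the pair is regular for all $t$ near $\lambda_+$. Its edge $e(t)$ has bounded derivatives, and
\begin{equation}\label{et}
e(\lambda_{+,n})=1+O(n^{-0.8}),\qquad e'(t)=-\Theta_t/\Theta_z\le-c .
\end{equation}
Proposition~\ref{pr:sep}(i) shows that the variables $n^{2/3}(\mu_j(\lambda_{+,n})-1)/\varsigma$ converge jointly to the $\chi_j$. It also shows that $\mu_j(t)-e(t)\to0$ in probability at each deterministic $t$ near $\lambda_+$.

\smallskip\noindent{\em Linearization.}
The matrix $T(t)$ has fixed eigenvectors and eigenvalues that are convex in $t$. The sum $\sum_{j\le k}\mu_j(t)$ is the sum of the $k$ largest eigenvalues of $B^{1/2}T(t)B^{1/2}$, so it is convex in $t$ by Ky Fan's principle.

Fix a small $\epsilon>0$, and write $e'=e'(\lambda_{+,n})$. For $0<|s|\le\epsilon$, the difference quotient of this sum between $\lambda_{+,n}$ and $\lambda_{+,n}+s$ lies between the quotients for $s=-\epsilon$ and $s=\epsilon$. Both of these equal $ke'+O(\epsilon)+o_p(1)$. Subtracting the results for consecutive $k$ gives, uniformly in $|s|\le\epsilon$,
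\[
\mu_j(\lambda_{+,n}+s)-\mu_j(\lambda_{+,n})=s\{e'+O(\epsilon)+o_p(1)\}.
\]
W.h.p.\ the values $\mu_j(\lambda_{+,n}\pm\epsilon)$ lie on opposite sides of $1$. Then $|\lambda_j-\lambda_{+,n}|<\epsilon$ and $\mu_j(\lambda_j)=1$. Taking $s=\lambda_j-\lambda_{+,n}$ and letting $\epsilon\downarrow0$, we get
\[
\lambda_j-\lambda_{+,n}=\frac{\mu_j(\lambda_{+,n})-1}{|e'|+o_p(1)} .
\]

\smallskip\noindent{\em The scale.}
By \eqref{scale} and \eqref{et},
\[
(\varsigma/|e'|)^3=\frac{\Theta^0_{vv}}{2R_{yn}'^2\,|\Theta_t^0|^3}+o(1).
\]
Differentiating twice along the zero set gives $\Theta^0_{vv}=|\Theta^0_t|\Lambda_n''C_{yn}'^2$. Next, $\Theta^0_t=\psi_{xn}'/R_{yn}^2$, and the equation $\Theta_v^0=0$ gives $|\Theta^0_t|=C'_{yn}/(\lambda_{+,n}R'_{yn})$. Therefore
\[
(\varsigma/|e'|)^3=\tfrac12\lambda_{+,n}^2\Lambda_n''(\psi_n)+o(1)\to\sigma^3 .
\]
The conditional limit law does not depend on $X$, so (i) follows.

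\medskip\noindent{\em Part (ii).}
Suppose that $\PP(\lambda_1>L)\to0$ for some $L$. By symmetry, it suffices to prove \eqref{tail} for $W_2$. We have $\lambda_1\ge\kappa_x\|YP\|^2/q$. Also $\E|p^{-1}\|\bx_1\|^2-\gamma_x|\to0$, by the weak law for the diagonal terms of the quadratic form and a variance bound for the others. So $\kappa_x\to\bar\gamma_x>0$ in probability, and $\|YP\|\le K\sqrt n$ w.h.p.

Let $Y^*$ be an independent copy of $Y$. Then $(Y-Y^*)P$ is a sum of independent symmetric matrices, one for each entry, with norms
\[
|w_{ij}-w^*_{ij}|\,\{(\Sigma_y)_{ii}(1-1/n)\}^{1/2}.
\]
By L\'evy's inequality, w.h.p.\ all these norms are at most $2K\sqrt n$. At least $cq$ diagonal entries of $\Sigma_y$ exceed $c$. Hence $n^2\PP(|w-w^*|>K'\sqrt n)\to0$ for some $K'$. Since $\PP(|w-w^*|>s)\ge\frac34\PP(|w|>s+2)$, condition \eqref{tail} follows.\qed

\subsection{Proof of Corollary \ref{co:test}}

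By Lemma~\ref{le:lss} for both samples, and by \eqref{Lambda}, we have $\hat\Lambda=\Lambda_n+O_p(n^{-0.8})$ in a complex neighborhood of $\psi_*$. So w.h.p.\ $\hat\Lambda$ has a strict local minimum there, with value $\lambda_{+,n}+O_p(n^{-0.8})$ and second derivative $\Lambda''(\psi_*)+o_p(1)$. It remains to show that this is the global minimum.

Let $D=\diag(d_j)$, $\mathbf e=n^{-1/2}\mathbf 1$ and $y=1/\hat\omega_x(\psi)$. Then $1+\psi=\mathbf e'(I-yD)^{-1}\mathbf e$. Let $D_1$ be the compression of $D$ to $\mathbf e^\perp$, and let $b$ be the projection of $D\mathbf e$ onto $\mathbf e^\perp$. Schur's formula gives
\[
\frac\psi{1+\psi}=y\,\mathbf e'D\mathbf e+y^2\,b'(I-yD_1)^{-1}b ,
\]
a power series in $y$ with nonnegative coefficients. Hence $\log\hat\omega_x$ is convex in $\log\{\psi/(1+\psi)\}$, and so is $\log\hat\omega_y$. Thus $\log\hat\Lambda$ is convex in this variable, and a strict local minimizer is the unique global one.\qed

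\subsection{Proof of Theorem \ref{th:edge}}

We use Pringsheim's theorem: a power series with nonnegative coefficients is singular at its radius of convergence. For large real $\lambda$, put
\[
\psi_\lambda=-1-\lambda s(\lambda)=\int\frac{x}{\lambda-x}\,dF(x),\qquad u_\lambda=-s(\lambda)m(\lambda),\qquad v_\lambda=-w(\lambda).
\]
These numbers are small and positive, and \eqref{lsd} becomes
\begin{equation}\label{sub}
C_x(u_\lambda)=C_y(v_\lambda)=\psi_\lambda,\qquad\Lambda(\psi_\lambda)=\lambda .
\end{equation}
For Gaussian data, let $(\lambda_j,\phi_j)$ be the eigenpairs of $A^{1/2}(B+\gamma_yI)A^{1/2}$, and let $\nu_n=n^{-1}\sum_j(\phi_j'A\phi_j)\delta_{\lambda_j}$. By Remark 3.1 of LWY, which is unaffected by the rank-one compression, $\E\nu_n$ converges weakly to a measure $\nu$ with Stieltjes transform $w$. Since $\|A\|$ is bounded, $\nu\le KF$. Thus $v_\lambda=\int(\lambda-x)^{-1}d\nu(x)$. Exchanging the two samples gives a representation of the same kind for $u_\lambda$. So $\psi_\lambda$, $u_\lambda$ and $v_\lambda$ are analytic on $(\lambda_+,\infty)$, with negative derivatives.

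Let $\lambda_*=\Lambda(\psi_*)$. The inverse of the restriction of $\Lambda$ to $(0,\psi_*)$ is analytic on $(\lambda_*,\infty)$, and it equals $\psi_\lambda$ for large $\lambda$. Pringsheim's theorem, applied to $\psi_\lambda$ as a series in $1/\lambda$, gives $\lambda_+\le\lambda_*$. Moreover \eqref{sub} holds for all $\lambda>\lambda_*$, with $\psi_\lambda<\psi_*$.

Suppose that $\lambda_+<\lambda_*$. Then $u_\lambda$ is invertible near $\lambda_*$, and \eqref{sub} continues $C_x$ analytically through $u_*$. By Pringsheim's theorem, $u_*<c_1/h_x$. Likewise $v_*<c_2/h_y$. So $\psi_*$ is an interior minimizer, and $\Lambda'(\psi_*)=0$. This contradicts the identity $\Lambda(\psi_\lambda)=\lambda$, differentiated at $\lambda_*$.\qed

\subsection{Proof of Theorem \ref{th:as}}

{\em Step 1. Reduction to Gaussian data.}
The variances of $\kappa_x$ and $\kappa_y$ are $O(n^{-2})$, so we may replace them by $\gamma_x$ and $\gamma_y$. Then $\sqrt{\lambda_1}=\|\mathcal X\mathcal Y'\|$, where
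\[
\mathcal X=\begin{pmatrix}p^{-1/2}XP\\ \gamma_x^{1/2}P\end{pmatrix},\qquad\mathcal Y=\begin{pmatrix}q^{-1/2}YP\\ \gamma_y^{1/2}P\end{pmatrix}.
\]
Let $\bar\lambda_n$ be the median of $\lambda_1$ for Gaussian data. We claim that $\lambda_1-\bar\lambda_n\to0$ almost surely.

Assume first that the entries are bounded. Given $\mathcal X$ of bounded norm, apply Lemma~\ref{le:bvh} to the symmetric dilation of $\mathcal X\mathcal Y'$, which is affine in $W_2$. Here $s=O(1)$ and $s_*,\rho=O(n^{-1/2})$, and we take $t=5\log n$. Then do the same for $W_1$. The norms of $\mathcal X$ and $\mathcal Y$ are bounded outside an event of exponentially small probability. So, for each $\epsilon>0$, with probability $1-O(n^{-2})$, $\lambda_1$ is within $\epsilon$ of the top eigenvalue of an independent Gaussian model. By independence, $\PP(|\lambda_1-\bar\lambda_n|>\epsilon)=O(n^{-2})$, and the claim follows.

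For general entries, truncate at a fixed level and standardize. By Yin, Bai and Krishnaiah (1988), the resulting change in $W_1/\sqrt n$ and $W_2/\sqrt n$ has a norm whose almost sure upper limit tends to $0$ as the level grows. This proves the claim.

It now suffices to show that $\bar\lambda_n\to\Lambda(\psi_\dagger)$ along any subsequence on which $\|\Sigma_x\|\to b_x$ and $\|\Sigma_y\|\to b_y$. Indeed, $\Lambda$ is strictly decreasing on $(0,\psi_*]$, and $\psi_\dagger=\psi_*$ exactly when $b_x\le\ell_x$ and $b_y\le\ell_y$. From here on the data are Gaussian.

\medskip\noindent{\em Step 2. Upper bound.}
Raise the top $\epsilon$-fraction of the eigenvalues of $\Sigma_x$ to $\|\Sigma_x\|$, and do the same for $\Sigma_y$. This does not decrease $\lambda_1$. The new model has atoms at $b_x$ and $b_y$, so it satisfies (d). Let $\Lambda^\epsilon$ be its function \eqref{Lambda}. Theorem~\ref{th:tw} gives $\limsup\bar\lambda_n\le\min\Lambda^\epsilon$. For $\psi<\psi_\dagger$, we have $u(\psi)<c_1/b_x$ and $v(\psi)<c_2/b_y$, so $\Lambda^\epsilon(\psi)\to\Lambda(\psi)$ as $\epsilon\to0$. Hence $\limsup\bar\lambda_n\le\Lambda(\psi_\dagger)$.

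\medskip\noindent{\em Step 3. Lower bound.}
Pass to a further subsequence on which $\bar\lambda_n$ converges, and let $\lambda$ exceed the limit. Then $\lambda>\lambda_+$, because the LSD is $F$. Write $B=B_0+\|\Sigma_y\|rr'$, where $r\sim N(0,I/q)$ is independent of $(A,B_0)$ and $B_0\succeq0$. W.h.p.\ $\lambda A^{-1}-\gamma_yI-B\succeq cI$. On that event, the matrix $\Gamma=(\lambda A^{-1}-\gamma_yI-B_0)^{-1}$ is bounded, and
\[
1>\|\Sigma_y\|\,r'\Gamma r=\frac{b_y}q\tr\Gamma+o_p(1)=\frac{b_y}{c_2}\int\frac{d\nu_n(x)}{\lambda-x}+o_p(1).
\]
The last equality holds because $B-B_0$ has rank one. The integral is bounded on this event. Taking expectations and using $\E\nu_n\to\nu$, we get $v_\lambda\le c_2/b_y$. By symmetry, $u_\lambda\le c_1/b_x$. By \eqref{sub}, $\psi_\lambda\le\psi_\dagger$, and so $\lambda=\Lambda(\psi_\lambda)\ge\Lambda(\psi_\dagger)$.\qed

\subsection{Proof of Theorem \ref{th:spike}}

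We use the finite-rank reduction of Benaych-Georges and Nadakuditi (2011), in the form of an inertia count. Let $\mathcal D=\diag(\varepsilon_1,\dots,\varepsilon_n)$ and $\bh_k=q^{-1/2}O'\mathcal DX'\bv_k$. The data matrix $Z$ of $\bz$ satisfies
\[
q^{-1/2}ZO=q^{-1/2}YO+\sum_k\theta_k\bu_k\bh_k' .
\]
The matrix $Z-Y$ has rank at most $m$ and norm $O_p(\sqrt n)$, and $\|Y\|=O_p(\sqrt n)$. Hence $\kappa_z-\kappa_y=O_p(1/n)$. As before, we may replace $\kappa_x$ by $\gamma_x$, and both $\kappa_y$ and $\kappa_z$ by $\gamma_y$.

\medskip\noindent{\em Step 1. Counting eigenvalues.}
Define
\[
\mathcal H(t)=\begin{pmatrix}I&-q^{-1/2}YO\\-q^{-1/2}O'Y'&tA^{-1}-\gamma_yI\end{pmatrix},\qquad
\Omega=\bigoplus_{k=1}^m\begin{pmatrix}0&\theta_k\\\theta_k&0\end{pmatrix}.
\]
Let $U$ have the columns $(\bu_1,0),(0,\bh_1),\dots,(\bu_m,0),(0,\bh_m)$. Write $n_-$ for the number of negative eigenvalues. By Schur complements, $\#\{j:\lambda_j>t\}=n_-(\mathcal H(t))$ and $\#\{j:\tilde\lambda_j>t\}=n_-(\mathcal H(t)-U\Omega U')$. Computing the inertia of $\left(\begin{smallmatrix}\mathcal H&U\\U'&\Omega^{-1}\end{smallmatrix}\right)$ in two ways gives
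\begin{equation}\label{inertia}
\#\{j:\tilde\lambda_j>t\}=\#\{j:\lambda_j>t\}+n_-\big(\Omega^{-1}-U'\mathcal H(t)^{-1}U\big)-m ,
\end{equation}
whenever $\mathcal H(t)$ is invertible.

\medskip\noindent{\em Step 2. Quadratic forms.}
Let $\Gamma$ be a symmetric $n\times n$ matrix of bounded norm that depends only on $X$. We claim that
\begin{equation}\label{qf}
\frac1q\bv_k'X\mathcal D\Gamma\mathcal DX'\bv_l=\delta_{kl}\frac{\gamma_x}q\tr\Gamma+o_p(1).
\end{equation}
We may assume $\|X\|^2\le Kn$. Given $X$ and $\mathcal D$, the left side has variance at most
\[
Kn^{-2}\tr(\mathcal D\Gamma\mathcal D)^2\le Kn^{-2}\max_i\varepsilon_i^2\sum_i\varepsilon_i^2=o_p(1).
\]
Its conditional mean is $\delta_{kl}\,q^{-1}\sum_{i,j}\varepsilon_i\varepsilon_j\Gamma_{ij}\,\bx_i'\bx_j/p$. Given $X$, the terms with $i\ne j$ have mean $0$ and total variance $O(1/n)$. In the terms with $i=j$, the weak law with bounded weights replaces $\varepsilon_i^2$ by $1$. Then $\|\bx_i\|^2/p$ can be replaced by $\gamma_x$, as in the proof of Theorem~\ref{th:tw}(ii). This proves \eqref{qf}. In particular, $\|U\|\le K$ w.h.p.

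\medskip\noindent{\em Step 3. The limit of $U'\mathcal H^{-1}U$.}
Let $t=t_n\ge\lambda_{+,n}-Kn^{-2/3}$ converge to some $\lambda\in[\lambda_+,\lambda_++c]$. We have $\mathcal H(t)^{-1}=JG(1)J$, where $J=\diag(I,T(t)^{1/2})$ and $G$ corresponds to the pair $(\Sigma_y/c_{n2},T(t))$. The matrix $U$ is independent of $Y$. By \eqref{et}, Proposition~\ref{pr:sep}(ii) applies at $E=1$, conditionally on everything except $Y$. It allows us to replace $\mathcal H(t)^{-1}$, between the columns of $U$, by
\[
\diag\big\{(I-v\Sigma_y/c_{n2})^{-1},\ (tA^{-1}-R_{yn}(v)I)^{-1}\big\},
\]
where $v$ depends only on $X$. The description of $\Theta^0$ in the proof of Theorem~\ref{th:tw} shows that $v\to v_\lambda$, and that $n^{-1}$ times the trace of the second block also tends to $v_\lambda$. Using \eqref{qf} and the uniform law of the $\bu_k$, we obtain, in probability,
\begin{equation}\label{limit}
\Omega^{-1}-U'\mathcal H(t)^{-1}U\to\bigoplus_{k=1}^m\begin{pmatrix}-\alpha(\lambda)&1/\theta_k\\1/\theta_k&-\beta(\lambda)\end{pmatrix},
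\end{equation}
where
\[
\alpha(\lambda)=\int\frac{dH_y(s)}{1-sv_\lambda/c_2},\qquad\beta(\lambda)=\frac{\bar\gamma_xv_\lambda}{c_2}.
\]
Since $\lambda_1\to\lambda_+$, the function $U'\mathcal H(t)^{-1}U$ is w.h.p.\ analytic and bounded on each compact subset of $\mathbb C\setminus[0,\lambda_+]$. Also, $\alpha$ and $\beta$ are analytic on $(\lambda_+,\infty)$. Vitali's theorem, applied along almost surely convergent subsequences, extends \eqref{limit} to every fixed $t=\lambda>\lambda_+$.

\medskip\noindent{\em Step 4. Conclusion.}
We have $\alpha\beta=g$. So the $k$th block in \eqref{limit} has two negative eigenvalues if $\theta_k^2g(\lambda)>1$, and one if $\theta_k^2g(\lambda)<1$. When no $\theta_k^2g(\lambda)$ equals $1$, \eqref{inertia} gives, w.h.p.,
\[
\#\{j:\tilde\lambda_j>t\}=\#\{j:\lambda_j>t\}+\#\{k:\theta_k^2g(\lambda)>1\}.
\]
For fixed $t=\lambda>\lambda_+$, the first term on the right is $0$ w.h.p. Together with the interlacing bound $\tilde\lambda_k\ge\lambda_{k+m}$, this proves (i).

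For $t=\lambda_{+,n}+sn^{-2/3}$ with $s$ fixed, the last term equals $m_0$. Let $s$ run over a fine finite grid, and use the tightness of $n^{2/3}(\lambda_j-\lambda_{+,n})$. This proves (ii).

Finally, suppose that the matrix $X$ in $\bh_k$ is replaced by an independent copy. The proof of \eqref{qf} is unchanged, and $U$ is still independent of $Y$. So all four steps apply, which proves (iii).\qed

\end{document}
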